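\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
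\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title{Torsors under algebraic groups over the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any non-archimedean local field we determine all algebraic groups $G$ whose \'etale torsors on the Fargues-Fontaine curve are classified by Kottwitz' set $B(G)$. The group need not be reductive, connected or affine. The condition is that all Newton cocharacters centralize the split unipotent radical. In particular, the theorem of Fargues and Ansch\"utz holds for pseudo-reductive groups. For the remaining groups we describe the additional torsors. We also treat non-constant group schemes and flat torsors.
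\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $E$, and let $X=X_E$ be the schematic Fargues-Fontaine curve attached to $E$ and to an algebraically closed perfectoid field $F$ over the residue field of $E$. For a reductive group $G$ over $E$ the natural map
$$
\iota_G\colon B(G)\to H^1_{\et}(X,G)
$$
is bijective. This was proved by L.\ Fargues for $p$-adic $E$ (cf.\ \cite{Fa}) and by J.\ Ansch\"utz in general (cf.\ \cite[Theorem 1.1]{An}, also \cite[Theorem III.2.2]{FS}).

The map makes sense for every \emph{algebraic group} $G$, by which we mean a group scheme of finite type. Indeed, $B(G)$ can be defined as the set of isomorphism classes of $G$-torsors on the gerbe of the category of isocrystals (cf.\ Definition \ref{def:B}). For \'etale torsors it is no restriction to assume $G$ smooth, because $G$ and its largest smooth subgroup define the same sheaf on geometrically reduced $E$-schemes. The \emph{split unipotent radical} of a smooth group is its largest smooth connected normal subgroup which is a successive extension of copies of $\Ga$.

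The map $\iota_G$ is not always surjective. For example, a non-split extension of $\cO(1)$ by $\cO$ defines a torsor under $\Ga\rtimes\Gm$ which is not in its image. Our main theorem replaces reductivity by a necessary and sufficient condition.

\begin{theorem}[cf.\ Theorems \ref{thm:classification} and \ref{thm:criterion}]
\label{intro:criterion}
Let $G$ be a smooth algebraic group over $E$, possibly disconnected or non-affine, with split unipotent radical $U$. Then $\iota_G$ is injective, and the following are equivalent.
\begin{itemize}
\item[i)] $\iota_G\colon B(G)\to H^1_{\et}(X,G)$ is bijective.
\item[ii)] For every $b\in B(G)$ the Newton cocharacter $\nu_b$ centralizes $U$.
\end{itemize}
If $G$ is connected and affine, they are also equivalent to the following.
\begin{itemize}
\item[iii)] $U$ is centralized by all split tori of $G$ and by all tori of the derived group of $G$.
\end{itemize}
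\end{theorem}

Thus $\iota_G$ is bijective for all pseudo-reductive groups and, more generally, for all quasi-reductive groups, i.e., smooth connected affine groups with $U=1$. It is also bijective for smooth unipotent groups, for smooth commutative groups, and for groups with reductive identity component. The condition depends on the arithmetic of $G$. It holds for the semidirect product of a vector group with an anisotropic torus. It fails for $D\rtimes \mathrm{SL}_1(D)$, where $D\neq E$ is a central division algebra, although this group contains no copy of $\Gm$.

We can also say what the missing torsors are. Let $P_b$ be the torsor attached to $b\in B(G)$, let $\sU_b$ be the twist of $U$ by $P_b$, and let $\sU_b^-\subseteq \sU_b$ be its part of negative slope (cf.\ Section \ref{sec:gerbes}). It is a successive extension of semistable vector bundles of negative slopes.

\begin{theorem}[cf.\ Theorem \ref{thm:classification}]
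\label{intro:classification}
Let $G$ be a smooth algebraic group over $E$. For every $G$-torsor $P$ on $X$ there is a unique $b\in B(G)$ such that $P$ is the twist of $P_b$ by a torsor $Q$ under $\sU_b^-$. The torsor $P$ lies in the image of $\iota_G$ if and only if $Q$ is trivial.
\end{theorem}

In \cite[Theorems 1.2 and 1.3]{An} it is shown that every reductive group scheme on $X$ comes from a group $\sG$ in isocrystals, and that its torsors are classified by a set $B(\sG)$. The second statement has the following sharp form. Slopes are those of the associated vector bundles.

\begin{theorem}[cf.\ Theorem \ref{thm:nonconstant}]
\label{intro:nonconstant}
Let $\sG$ be a smooth affine group in isocrystals. The map $B(\sG)\to H^1_{\et}(X,\sG)$ is injective. It is bijective if and only if, for every $b\in B(\sG)$, the Lie algebra of the split unipotent radical, twisted by $b$, has no negative slope.
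\end{theorem}

In equal characteristic one can finally consider fppf torsors under non-smooth groups, both on $X$ and in the definition of $B(G)$. Then Theorem \ref{intro:criterion} becomes false. In Example \ref{ex:flat} all Newton cocharacters are trivial and $\iota_G$ is not surjective. For such groups we have no criterion over a fixed field $E$, but we have one if $E$ is allowed to grow.

\begin{theorem}[cf.\ Theorem \ref{thm:flat}]
\label{intro:flat}
Let $G$ be an affine algebraic group over $E$, not necessarily smooth. The map $B(G_{E'})\to H^1_{\mathrm{fppf}}(X_{E'},G)$ is bijective for all finite extensions $E'/E$ if and only if $G_{\bar E}$ has a normal reductive subgroup containing all its tori.
\end{theorem}

Non-reductive groups have been studied on $X$ in the case that $E$ is $p$-adic and $G$ is connected and affine. Then $G$ has a Levi decomposition, and $B(G)=B(G/U)$ by R.\ Kottwitz \cite{Ko}. S.\ Howe and C.\ Klevdal treat the basic locus of the stack of $G$-torsors in \cite{HK}. The fibers of the map to $G/U$-torsors are analyzed in \cite{HI} for parabolic subgroups and in \cite[Section 2.3]{Wu} in general. In that case Theorem \ref{intro:classification} is a variant of this known d\'evissage. In equal characteristic $G/U$ need not be reductive, so the theorem of Fargues and Ansch\"utz does not apply to it. One cannot repair this by enlarging $E$. For $E'/E$ non-trivial and purely inseparable, Theorem \ref{intro:criterion} shows that $\iota_G$ is bijective for $G=\Res_{E'/E}\mathrm{SL}_2$, but not for $G_{E'}$.

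The closest result in positive characteristic concerns the projective line. There A.\ Bouthier, K.\ \v{C}esnavi\v{c}ius and F.\ Scavia \cite{BCS} classify torsors under smooth groups with $U=1$. From them we take the idea of mapping a quasi-reductive group to a Weil restriction in such a way that the homogeneous space is affine. In place of their purity theorems we use a feature of $X$ which the projective line does not have. In equal characteristic $X$ is relatively perfect over $E$, so torsors lift to all Weil restrictions along Frobenius. The Tannakian framework of admissible fiber functors is that of \cite{An} and rests on \cite{Zi}. We work with gerbes throughout, since they appear as fibers in each d\'evissage.

\section{Gerbes and groups in isocrystals}
\label{sec:gerbes}

Let $p$ be the residue characteristic of $E$, let $E^s\subseteq \bar E$ be a separable and an algebraic closure, and put $\Gamma=\mathrm{Gal}(E^s/E)$. Reductive groups are connected, and $G^\circ$ denotes the identity component. Torsors and cohomology are taken for the fppf topology. For smooth groups on $X$ this agrees with the \'etale topology.

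We use the following facts (cf.\ \cite{FF}, \cite{HP}, \cite[Chapter II]{FS}, and for the last two \cite[Lemma 3.4, Theorem 4.5]{An}).
\begin{itemize}
\item[(X1)] $X$ is an integral regular noetherian scheme of dimension one. We have $H^0(X,\cO)=E$ and $\deg\colon \mathrm{Pic}(X)\cong\Z$.
\item[(X2)] There is an exact tensor functor $\cE$ from isocrystals to $\Bun_X$. We normalize the slopes of isocrystals so that $\cE$ preserves them. For each $\lambda\in\Q$ it is an equivalence from isocrystals of slope $\lambda$ to semistable bundles of slope $\lambda$. Every vector bundle is a direct sum of semistable ones. In particular, the Harder-Narasimhan filtration $\HN$ is compatible with tensor products.
\item[(X3)] Let $\mathcal V\neq 0$ be semistable of slope $\lambda$. Then $H^2(X,\mathcal V)=0$. If $\lambda\geq 0$, then $H^1(X,\mathcal V)=0$. If $\lambda<0$, then $H^0(X,\mathcal V)=0$ and $H^1(X,\mathcal V)\neq 0$.
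\item[(X4)] For $E'/E$ finite, $X_{E'}=X\otimes_EE'$. Pullback to $X_{E'}$ preserves semistability and multiplies slopes by $[E':E]$.
\item[(X5)] $H^2(X,T)=0$ for every torus $T$ over $E$.
\end{itemize}

By a \emph{gerbe} we mean an fppf stack $\fG$ over $E$ which, after a finite extension, becomes the classifying stack $[\ast/G]$ of an algebraic group. It is a smooth algebraic stack and therefore has an object over $E^s$. We call the automorphism group of such an object \emph{the group of $\fG$}. It is unique up to isomorphism over $\bar E$, and already over $E^s$ if it is smooth.

A \emph{quotient map} is a morphism of gerbes which is faithfully flat on groups. Its fiber $\fG_\xi$ over an $E$-object $\xi$ is a gerbe whose group is a form of the kernel. A normal subgroup $N$ which descends to a subgroup of the inertia stack defines a quotient map $\fG\to\fG/N$ with kernel $N$ (cf.\ \cite[Appendix A]{AOV}). If the group of $\fG$ is smooth, this applies to every normal subgroup which is stable under all semilinear automorphisms.

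Let $\cK_n$ be the gerbe of the Tannakian category of isocrystals with slopes in $\frac1n\Z$. It is banded by $\Gm$, which acts with weight $n\lambda$ in slope $\lambda$. The functor $\cE$ defines morphisms $\kappa_n\colon X\to\cK_n$, compatible with the quotient maps $\cK_{mn}\to\cK_n$.

\begin{definition}
\label{def:B}
For a gerbe $\fG$ put
$$
\cB(\fG):=\varinjlim_n\Hom_E(\cK_n,\fG).
$$
Let $B(\fG)$ resp.\ $H(\fG)$ be the set of isomorphism classes in $\cB(\fG)$ resp.\ $\fG(X)$. Sending $b$ to $P_b:=b\circ\kappa_n$ defines a map
$$
\iota_\fG\colon B(\fG)\to H(\fG).
$$
For $\fG=[\ast/G]$ we write $B(G)$ and $\iota_G$.
\end{definition}

For affine $G$, Tannaka duality identifies $B(G)$ with the set of isomorphism classes of exact tensor functors from $\Rep_E(G)$ to isocrystals. So we recover \cite[Definition 3.9]{An}, and Kottwitz' set if $G$ is reductive.

A morphism $b\colon\cK_n\to\fG$ induces a cocharacter of the group of $\fG$, well defined up to conjugacy over $\bar E$, and over $E^s$ if the group is smooth. Dividing it by $n$ gives the \emph{Newton cocharacter} $\nu_b$. Its sign is opposite to Kottwitz', which does not affect Theorem \ref{intro:criterion}.

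Let $\Gm$ act by automorphisms on an affine algebraic group $H$. We write $H^0$ for the fixed subgroup, $H^+$ resp.\ $H^-$ for the subgroup of points which tend to $1$ as $z\to 0$ resp.\ $z\to\infty$, and $H^{\geq0}=H^+\rtimes H^0$. By \cite[2.1.8--2.1.12]{CGP} the multiplication $H^{\geq 0}\times H^-\to H$ is an open immersion, and an isomorphism if $H$ is smooth, connected and solvable. If $H$ is smooth, then these subgroups are smooth and their Lie algebras are the corresponding sums of weight spaces. An equivariant surjection of smooth connected groups induces surjections on them.

A \emph{group in isocrystals} is an affine group scheme $\mathsf H$ of finite type over some $\cK_n$. Equivalently, it is a finitely generated commutative Hopf algebra in Ind-isocrystals. We call it smooth, split unipotent, etc., if its fiber at an $E^s$-point is so. The inertia $\Gm$ of $\cK_n$ acts on $\mathsf H$, which gives subgroups $\mathsf H^{\pm}$, $\mathsf H^0$ and $\mathsf H^{\geq 0}$. We use the same symbols for their pullbacks to $X$.

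\begin{lemma}
\label{lem:vector}
Let $\sU$ be a smooth group in isocrystals with $\sU=\sU^+$ resp.\ $\sU=\sU^-$. Then $\sU$ is a successive extension of vector groups given by isoclinic isocrystals of positive resp.\ negative slope. In the first case $H^1(X,\sU)$ is trivial. In the second case it is trivial only if $\sU=1$.
\end{lemma}
\begin{proof}
All non-zero weights of the Hopf algebra $A$ of $\sU$ have the same sign. Grading by their absolute value gives $A=\bigoplus_{d\geq 0}A_d$, where $A_0$ is the unit object and each $A_d$ has finite rank. Assume $\sU\neq 1$ and let $d>0$ be minimal with $A_d\neq 0$. For degree reasons $A_d$ consists of primitive elements and injects into $I/I^2$, where $I$ is the augmentation ideal. We obtain a homomorphism $\sU\to\mathsf V$ to the vector group of $A_d^\vee$ which is surjective on Lie algebras. It is therefore smooth and surjective. Its kernel $\sU'$ satisfies the hypothesis of the lemma, and the first claim follows by induction on the dimension.

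In the positive case we conclude by (X3). Consider the negative case. If $\sU'=1$, then $H^1(X,\sU)=H^1(X,\mathsf V)\neq 0$. Otherwise $\sU'$ has a non-trivial torsor by induction. It induces a non-trivial $\sU$-torsor, as $H^0(X,\mathsf V)=0$.
\end{proof}

We recall Tits' results on unipotent groups (cf.\ \cite[B.3.2, B.3.4, B.4.4]{CGP}). A smooth connected unipotent group is \emph{wound} if it receives no non-constant morphism from $\mathbb A^1$. Every smooth connected unipotent group has a unique split normal subgroup with wound quotient, and its formation commutes with separable field extensions. Tori act trivially on wound groups.

It follows that a smooth connected unipotent group is split if and only if, over $E^s$, it is dominated by an affine space. Hence splitness passes to quotients and to the terms of the derived and the descending central series.

\begin{lemma}
\label{lem:split}
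Let $\sU$ be a split unipotent group in isocrystals, defined over $\cK_n$.
\begin{itemize}
\item[i)] $H^1(X,\sU^{\geq0})$ is trivial.
\item[ii)] If $\sU$ is commutative, then $H^i(\cK_n,\sU)=0$ for $i>0$.
\item[iii)] The map $H^1(X,\sU^-)\to H^1(X,\sU)$ is surjective and has trivial kernel.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\sU\cong\sU^+\times\sU^0\times\sU^-$ as schemes over $\cK_n$. The inertia acts trivially on $\sU^0$, so $\sU^0$ descends to $E$. Over $E^s$ it is a direct factor of an affine space, hence it is split. Now i) follows from Lemma \ref{lem:vector} and $H^1(X,\cO)=0$.

If $\sU$ is commutative, the decomposition is one of groups. Then $\sU$ is a successive extension of vector bundles on $\cK_n$. These have no higher cohomology because $\Gm$ is linearly reductive. This proves ii).

The kernel in iii) is trivial since $\sU\to\sU/\sU^-\cong\sU^{\geq 0}$ has a section. For surjectivity let $\sA$ be the last non-trivial term of the descending central series, and put $\sU_1=\sU/\sA$. Then $\sU^-$ is a central extension of $\sU_1^-$ by $\sA^-$. Let $c\in H^1(X,\sU)$. By induction its image in $H^1(X,\sU_1)$ comes from a class in $H^1(X,\sU_1^-)$. This class lifts to some $d\in H^1(X,\sU^-)$, because $H^2(X,\sA^-)=0$ by Lemma \ref{lem:vector} and (X3). The class $c$ and the image of $d$ differ by the action of some $a\in H^1(X,\sA)$. By i) we have $H^1(X,\sA)=H^1(X,\sA^-)$. Hence $c$ is the image of $a\cdot d$.
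\end{proof}

\section{Admissible fiber functors and affine quotients}
\label{sec:admissible}

In this section $\fG$ is a gerbe with affine group. An object $P\in\fG(X)$ is the same as a fiber functor $\omega_P\colon\Rep(\fG)\to\Bun_X$. Following \cite[Definition 3.3]{An} we call $P$ \emph{admissible} if $\gr\circ\HN\circ\omega_P$ is exact. By (X2) this functor then defines an object $\gr(P)\in\cB(\fG)$, functorially in $P$ and $\fG$.

Each $P_b$ is admissible, and $\gr(P_b)\cong b$ naturally. In particular, $\iota_\fG$ is injective. Admissibility is preserved by morphisms of gerbes with affine groups. By (X4), an object which becomes admissible over a finite extension of $E$ is admissible.

For $b\colon\cK_n\to\fG$ let $\sG_b$ be the pullback of the inertia stack. It is a group in isocrystals on which $\Gm$ acts by conjugation through $n\nu_b$. On $X$ it is the automorphism group scheme of $P_b$. As one sees in a faithful representation, $\sG_b^{\geq0}$ is the stabilizer of the Harder-Narasimhan filtration, and $\sG_b^+$ is its subgroup acting trivially on the graded pieces.

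The next proposition is the argument of \cite[Theorem 3.8]{An}, with reductivity replaced by Lemma \ref{lem:vector}.

\begin{proposition}
\label{prop:splitting}
Let $b\in\cB(\fG)$. All admissible $P$ with $\gr(P)\cong b$ lie in the image of $\iota_\fG$ if and only if $H^1(X,\sG_b^+)$ is trivial. This is the case if $\sG_b^+$ is smooth.
\end{proposition}
\begin{proof}
Let $P$ be admissible with $\gr(P)=b$. Let $\mathrm{Spl}(P)$ be the sheaf of isomorphisms $P_b\to P$ which respect the filtrations and induce the identity on graded pieces. Every filtered fiber functor splits fpqc-locally (cf.\ \cite[Theorem 4.14]{Zi}), so $\mathrm{Spl}(P)$ is a $\sG_b^+$-torsor. If it is trivial, then $P\cong P_b$. Conversely, if $P$ lies in the image of $\iota_\fG$, then the slope decomposition of isocrystals gives a section of $\mathrm{Spl}(P)$.

Every $\sG_b^+$-torsor $Q$ occurs in this way. Indeed, twisting $\HN\circ\omega_{P_b}$ by $Q$ gives an exact filtered fiber functor with the same graded pieces. Its filtration must be the Harder-Narasimhan filtration, so it defines an admissible $P$ with $\mathrm{Spl}(P)\cong Q$. The last claim is Lemma \ref{lem:vector}.
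\end{proof}

The following statement is modelled on the fact that affine morphisms are $\Theta$-reductive (cf.\ \cite{AHH}).

\begin{proposition}
\label{prop:affine}
Let $H\subseteq G$ be affine algebraic groups over $E$ such that $G/H$ is affine. An $H$-torsor $P$ on $X$ is admissible if the induced $G$-torsor $P'$ is admissible.
\end{proposition}
\begin{proof}
Choose $n$ such that $\gr(P')$ is defined on $\cK_n$, and put $\Theta=[\mathbb A^1/\Gm]$. The Rees construction is an exact tensor equivalence between $\frac1n\Z$-filtered vector bundles on $X$ and vector bundles on $X\times\Theta$. So $\HN\circ\omega_{P'}$ defines a $G$-torsor $\tilde P'$ on $X\times\Theta$ extending $P'$.

Let $A=\cO(G/H)$, an algebra in the Ind-category of $\Rep_E(G)$. As $G/H$ is affine, the reduction $P$ of $P'$ is given by a morphism of algebras $\omega_{P'}(A)\to\cO_X$. Every morphism of vector bundles respects $\HN$. Hence this is a morphism of filtered algebras, and it defines a reduction of $\tilde P'$ to $H$ which extends $P$. In other words, we obtain an exact filtered fiber functor $\psi$ on $\Rep_E(H)$ which lifts $\omega_P$ and agrees with $\HN\circ\omega_P$ on restrictions of $G$-representations.

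Let $W\in\Rep_E(H)$. The map $\mathrm{Ind}_H^G(W)\to W$ is surjective, again because $G/H$ is affine. Applying this twice gives an exact sequence
$$
V_1\to V_0\to W\to 0
$$
in $\Rep_E(H)$, where $V_0$ and $V_1$ are restrictions of finite-dimensional $G$-representations. So $\gr^\lambda\psi(W)$ is the cokernel of a morphism between semistable bundles of slope $\lambda$. By (X2) it is semistable of slope $\lambda$. Thus $\psi=\HN\circ\omega_P$, and $P$ is admissible.
\end{proof}

This gives the known reductive case in the form in which we need it.

\begin{corollary}
\label{cor:reductive}
If the group of $\fG$ is reductive, then $\iota_\fG$ is bijective.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:splitting} it suffices to prove that all objects are admissible. We may enlarge $E$ and assume $\fG=[\ast/G]$ with $G\subseteq\GL_r$. The quotient $\GL_r/G$ is affine (cf.\ \cite{Ri}), and all $\GL_r$-torsors are admissible by (X2). Now apply Proposition \ref{prop:affine}.
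\end{proof}

\section{Groups without tori}
\label{sec:torusfree}

We call an algebraic group $G$, or a gerbe with group $G$, \emph{torus-free} if $G_{\bar E}$ contains no copy of $\Gm$. Equivalently, the affine part in the Chevalley decomposition of $(G_{\bar E})^\circ_{\red}$ is unipotent. This property passes to subgroups and quotients.

\begin{proposition}
\label{prop:torusfree}
If $\fQ$ is a torus-free gerbe, then the functors $\fQ(E)\to\cB(\fQ)\to\fQ(X)$ are equivalences.
\end{proposition}
\begin{proof}
Every morphism $\cK_n\to\fQ$ is trivial on inertia and so factors uniquely through $\Spec(E)$. It remains to show that $\fQ(E)\to\fQ(X)$ is an equivalence.

First let the group be affine, and let $P\in\fQ(X)$. Semistable bundles of slope $0$ are equivalent to $E$-vector spaces, so it suffices to prove that every $\omega_P(V)$ is semistable of slope $0$. By (X4) we may enlarge $E$ and assume that $\fQ=[\ast/G]$ and that $G_0=G^\circ_{\red}$ is a smooth unipotent subgroup. A simple representation of $G$ has a non-zero $G_0$-invariant linear form. It therefore embeds in the finite-dimensional representation $\cO(G/G_0)$. Thus there are only finitely many simple representations, and the maximal slope $\mu_{\max}(\omega_P(V))$ is bounded independently of $V$. Since
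$$
\mu_{\max}(\omega_P(V^{\otimes m}))=m\,\mu_{\max}(\omega_P(V)),
$$
all slopes are $\leq 0$. By duality they are $0$.

In general, the claim holds for the source of a quotient map if it holds for the target and for all fibers over $E$-objects. For an algebraic group $G$ the kernel of the quotient map $G\to\Spec(\cO(G))$ is smooth, connected and commutative (cf.\ \cite[Theorem 1]{Br}). Its formation commutes with base change, so it defines a subgroup of the inertia stack. Moreover, a smooth connected commutative $E$-group is an extension of an abelian variety by an affine group (cf.\ \cite[Theorem 2]{Br}). By the affine case we may therefore assume that $\fQ$ is banded by an abelian variety $A$. As $H^2(E,A)=0$ (cf.\ \cite[I.3.4, III.7.8]{Mi}), we have $\fQ=[\ast/A]$.

By the valuative criterion the \'etale sheaf $A$ on $X$ is the direct image of its generic fiber. Hence $H^1(X,A)$ embeds into a Galois cohomology group and is torsion. Each class thus comes from some $H^1(X,A[m])$, which equals $H^1(E,A[m])$ by the affine case. This proves essential surjectivity.

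For full faithfulness we need $Y(X)=Y(E)$ for all $A$-torsors $Y$ over $E$. By Galois descent we may assume $Y=A$. Let $\ell\neq p$ be a prime. Then $A(X)/\ell^r$ embeds into $H^1(X,A[\ell^r])=H^1(E,A[\ell^r])$. By local duality and the Euler characteristic formula this group has order
$$
\#A(E)[\ell^r]\cdot\#A^\vee(E)[\ell^r].
$$
This is bounded in $r$, since $A(E)$ and $A^\vee(E)$ have pro-$p$ subgroups of finite index. So there is $m>0$ with $mA(X)\subseteq\ell^rA(X)$ for all $r$. Let $\mathcal L$ be a symmetric very ample line bundle on $A$, and put $h(f)=\deg f^\ast\mathcal L\in\Z$ for $f\in A(X)$. Then $h(kf)=k^2h(f)$, so $m^2h(f)$ is divisible by all powers of $\ell$. Hence $f^\ast\mathcal L$ is trivial, and $f$ is constant because $H^0(X,\cO)=E$.
\end{proof}

\begin{corollary}
\label{cor:fibers}
Let $\fG\to\fQ$ be a quotient map with $\fQ$ torus-free. Then, compatibly with the maps $\iota$,
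$$
B(\fG)=\coprod_\xi B(\fG_\xi)/\Aut(\xi),\qquad H(\fG)=\coprod_\xi H(\fG_\xi)/\Aut(\xi),
$$
where $\xi$ runs through the isomorphism classes in $\fQ(E)$. An object of $\fG_\xi(X)$ lies in the image of $\iota_{\fG_\xi}$ if and only if its class in $H(\fG)$ lies in the image of $\iota_\fG$. If all $\iota_{\fG_\xi}$ are injective, then so is $\iota_\fG$.
\end{corollary}
\begin{proof}
Decompose the groupoids $\cB(\fG)$ and $\fG(X)$ into their fibers over $\cB(\fQ)\cong\fQ(E)\cong\fQ(X)$. The remaining claims hold because $\iota_{\fG_\xi}$ is $\Aut(\xi)$-equivariant.
\end{proof}

For a smooth algebraic group $G$ let $G^{\lin}$ be the largest smooth connected affine normal subgroup. It has the same split unipotent radical as $G$. The quotient $G^\circ/G^{\lin}$ is a pseudo-abelian variety, hence an extension of a unipotent group by an abelian variety (cf.\ \cite[Theorem 2.1]{To}). So $G/G^{\lin}$ is torus-free. For a gerbe $\fG$ with group $G$ we can thus apply Corollary \ref{cor:fibers} to $\fG\to\fG/G^{\lin}$. The fibers have smooth connected affine groups.

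\section{Quasi-reductive groups}
\label{sec:quasireductive}

In the next two lemmas $E=\mathbb F_q((\pi))$. An $E$-scheme $S$ is \emph{relatively perfect} if its relative Frobenius $S\to S^{(p)}$ is an isomorphism. For $S=\Spec(A)$ this means that every element of $A$ is uniquely of the form $\sum_{j=0}^{p-1}\pi^jf_j^p$ with $f_j\in A$.

\begin{lemma}
\label{lem:relperf}
The curve $X$, and hence every \'etale $X$-scheme, is relatively perfect over $E$.
\end{lemma}
\begin{proof}
Let $B$ be the ring of Laurent series $\sum a_i\pi^i$ over $F$ which converge for $0<|\pi|<1$, with the Frobenius $\varphi$ acting on the coefficients. Then $X$ is covered by the spectra of the rings $B[1/s]^{\varphi=1}$ with $0\neq s\in B^{\varphi=\pi}$.

As $F$ is perfect, $f=\sum a_i\pi^i\in B$ is uniquely of the form $\sum_{j=0}^{p-1}\pi^jf_j^p$, namely with
$$
f_j=\sum_ia_{pi+j}^{1/p}\pi^i\in B.
$$
The same follows for $B[1/s]=B[1/s^p]$. By uniqueness, $f$ is $\varphi$-invariant if and only if all $f_j$ are.
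\end{proof}

For an affine $E$-scheme $Y$ of finite type let $RY$ be its Weil restriction along the Frobenius $E\to E$, which is finite of degree $p$. Thus $RY(S)=Y(S^{(p)})$. Composition with $S\to S^{(p)}$ gives a natural morphism $RY\to Y$, which is bijective on points with values in relatively perfect schemes. The functor $R$ preserves fiber products and smooth connected groups. The inverse limit of the iterates $R^mY$ is K.\ Kato's relative perfection of $Y$. It is relatively perfect (cf.\ \cite[\S1]{Ka}).

An algebraic group $N$ has a largest geometrically reduced closed subscheme $N^{\sm}$. This is a smooth subgroup, and over $E^s$ it is the Zariski closure of $N(E^s)$ (cf.\ \cite[C.4.1]{CGP}). For the next lemma compare \cite[\S8]{BS}.

\begin{lemma}
\label{lem:sm}
Let $N$ be an affine algebraic group over $E$. For $m\gg0$ the homomorphism $R^mN\to N$ factors through $N^{\sm}$.
\end{lemma}
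\begin{proof}
The algebra $A=\varinjlim\cO(R^mN)$ is relatively perfect. So its Frobenius is injective, and $A\otimes_EE^{1/p}\cong A$ is reduced. Hence $A$ and all its subalgebras are geometrically reduced. In particular, the ideal of $N^{\sm}$ maps to zero in $A$. Being finitely generated, it maps to zero in some $\cO(R^mN)$.
\end{proof}

Now let $E$ be arbitrary again.

\begin{theorem}
\label{thm:quasireductive}
Let $\fG$ be a gerbe whose group is smooth and has trivial split unipotent radical. Then $\iota_\fG$ is bijective.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:fibers} we may assume that the group is connected and affine. In characteristic $0$ it is then reductive, so let $\mathrm{char}(E)=p$. By Proposition \ref{prop:splitting} the claim is equivalent to the admissibility of all objects. We may therefore pass to a finite separable extension and assume $\fG=[\ast/G]$ with $G$ quasi-reductive. Let $P$ be a $G$-torsor on $X$.

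Choose a finite purely inseparable extension $E'/E$ over which the unipotent radical of $G_{\bar E}$ descends to a subgroup $U'\subseteq G_{E'}$. An embedding $G_{E'}/U'\subseteq\GL_r$ gives a homomorphism
$$
i\colon G\to M:=\Res_{E'/E}\GL_r.
$$
Its kernel $N$ is unipotent, as $N_{E'}\subseteq U'$. The subgroup $N^{\sm}$ is normalized by $G(E^s)$ and hence normal in $G$. The maximal split subgroup of $(N^{\sm})^\circ$ is normal in $G$ for the same reason. Thus $(N^{\sm})^\circ$ is wound. Choose $m$ as in Lemma \ref{lem:sm} and put
$$
H:=R^mG/R^mN\subseteq R^mM=\Res_{E''/E}\GL_r.
$$
Here $E''$ is the field $E'$, regarded as a finite purely inseparable extension of $E$ through the $m$-th power of Frobenius. We proceed in four steps.

\emph{Step 1. The quotient $R^mM/H$ is affine} (compare \cite{BCS}). Let $A$ be a smooth connected affine group over a finite purely inseparable extension of $E$. The natural map $(\Res\,A)_{\bar E}\to A_{\bar E}$ is surjective with smooth connected unipotent kernel (cf.\ \cite[A.5.11]{CGP}). So the geometric unipotent radical of $\Res\,A$ is the preimage of that of $A$. It follows that $i$, and then also $R^mi$, maps the geometric unipotent radical of the source into that of the target.

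Let $V$ be the unipotent radical of $(R^mM)_{\bar E}$. By the above, the image $\bar H$ of $H_{\bar E}$ in $(R^mM)_{\bar E}/V=\GL_r$ is reductive, so $\GL_r/\bar H$ is affine. The morphism
$$
(R^mM/H)_{\bar E}\to\GL_r/\bar H
$$
is fppf-locally a product with fiber $V/(V\cap H_{\bar E})$. Homogeneous spaces of unipotent groups are affine, and the claim follows.

\emph{Step 2. Every $R^mM$-torsor on $X$ is admissible.} Such a torsor is a vector bundle of rank $r$ on $X_{E''}$. Write it as a direct sum of semistable bundles. The direct image of each summand is semistable on $X$, because its Harder-Narasimhan filtration is stable under $E''$. By (X2) the direct image of the whole bundle is therefore $E''$-linearly isomorphic to $\cE(D)$, for an isocrystal $D$ with an action of $E''$. This is a vector bundle on some $\cK_n\otimes_EE''$. So the torsor lies in the image of $\iota_{R^mM}$.

\emph{Step 3. The torsor $\bar P$ under $\bar G:=G/N^{\sm}$ induced by $P$ is admissible.} By Lemma \ref{lem:relperf} the homomorphism of smooth groups $R^mG\to G$ is an isomorphism of sheaves on the small \'etale site of $X$. Hence $P$ lifts to an $R^mG$-torsor. The induced $H$-torsor is admissible by Steps 1 and 2 and Proposition \ref{prop:affine}. By the choice of $m$ the map $R^mG\to\bar G$ factors through $H$. So $\bar P$ is admissible.

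\emph{Step 4. Conclusion.} As $\bar G$ is smooth, Proposition \ref{prop:splitting} gives $\bar P\cong P_{\bar b}$ for some $\bar b\colon\cK_n\to[\ast/\bar G]$. Thus $P$ lifts to an $X$-point of the gerbe
$$
\mathfrak J:=[\ast/G]\times_{[\ast/\bar G]}\cK_n.
$$
Its group $J$ is an extension of $\Gm$ by $N^{\sm}$. If $S\subseteq J$ is a maximal torus, then $J^\circ=S\cdot(N^{\sm})^\circ$. The torus $S$ centralizes the wound group $(N^{\sm})^\circ$, so it is the only maximal torus of $J$. The gerbe $\mathfrak J/S$ is torus-free, and the groups of the fibers of $\mathfrak J\to\mathfrak J/S$ are tori. By Corollaries \ref{cor:reductive} and \ref{cor:fibers} the map $\iota_{\mathfrak J}$ is surjective. Projecting to $[\ast/G]$ shows that $P$ lies in the image of $\iota_G$.
\end{proof}

\section{Classification of torsors under smooth groups}
\label{sec:classification}

Let $\fG$ be a gerbe with smooth group $G$, let $U\subseteq G$ be the split unipotent radical, and put $\bar\fG=\fG/U$. We denote images in $\bar\fG$ by a bar. For $b\in\cB(\fG)$ let $\sU_b$ be the pullback of the subgroup of the inertia stack defined by $U$. It is a split unipotent group in isocrystals. The slopes of $\Lie(\sU_b)$ are the weights of $\nu_b$ on $\Lie(U)$.

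\begin{theorem}
\label{thm:classification}
\leavevmode
\begin{itemize}
\item[i)] The map $B(\fG)\to B(\bar\fG)$ is bijective. The composite
$$
\rho\colon H(\fG)\to H(\bar\fG)\cong B(\bar\fG)\cong B(\fG)
$$
is a left inverse of $\iota_\fG$.
\item[ii)] We have $\rho^{-1}(b)=H^1(X,\sU_b)/\Aut(\bar P_b)$. Twisting $P_b$ defines a surjection
$$
H^1(X,\sU_b^-)\to\rho^{-1}(b),
$$
and only the trivial class is mapped to $P_b$.
\item[iii)] The fiber $\rho^{-1}(b)$ consists of $P_b$ alone if and only if $\Lie(\sU_b)$ has no negative slope.
\end{itemize}
\end{theorem}
\begin{proof}
i) The derived series of $U$ factors $\fG\to\bar\fG$ into quotient maps $\fG'\to\fG''$ with commutative split unipotent kernels. The lifts to $\fG'$ of a given morphism $\cK_n\to\fG''$ form a gerbe over $\cK_n$, banded by a commutative split unipotent group $\sA$. By Lemma \ref{lem:split} ii) we have $H^2(\cK_n,\sA)=H^1(\cK_n,\sA)=0$. So a lift exists and is unique up to isomorphism. The bijection $H(\bar\fG)\cong B(\bar\fG)$ is Theorem \ref{thm:quasireductive}.

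ii) The fiber consists of the classes of those $P$ with $\bar P\cong\bar P_b$. An object $P$ together with such an isomorphism is the same as a $\sU_b$-torsor. This gives the formula for the fiber, and the surjection results from Lemma \ref{lem:split} iii).

Suppose that the twist $P$ of $P_b$ by a $\sU_b^-$-torsor $Q$ is isomorphic to $P_b$. Let $\xi$ be the image of $b$ in $\fG/G^{\lin}$. Then $b$ lifts to $\fG_\xi$, with the same group $\sU_b$, and $P$ lifts to the corresponding twist. By Corollary \ref{cor:fibers} this twist lies in the image of $\iota_{\fG_\xi}$. By i) it is isomorphic to $P_b$ in $\fG_\xi(X)$. So we may assume that $G$ is connected and affine.

The class of $Q$ becomes trivial in $H^1(X,\sG_b)$. Put $\bar\sG_b=\sG_b/\sU_b$. Automorphisms of $\bar P_b$ respect the Harder-Narasimhan filtration, so $\bar\sG_b(X)=\bar\sG_b^{\geq0}(X)$. The exact sequence
$$
1\to\sU_b^{\geq0}\to\sG_b^{\geq0}\to\bar\sG_b^{\geq0}\to1
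$$
and Lemma \ref{lem:split} i) show that $\sG_b(X)\to\bar\sG_b(X)$ is surjective. Hence the class of $Q$ is already trivial in $H^1(X,\sU_b)$. By Lemma \ref{lem:split} iii) the torsor $Q$ is trivial.

iii) By ii) and Lemma \ref{lem:vector} the fiber is a point if and only if $\sU_b^-=1$. This group is smooth and connected, and its Lie algebra is the part of negative slope of $\Lie(\sU_b)$.
\end{proof}

To deduce Theorem \ref{intro:criterion} we need a supply of Newton cocharacters. Assume for the moment that $G$ is connected and affine. Let $T\subseteq G$ be a maximal torus over $E^s$ with centralizer $C$. The group $W=N_G(T)/C$ is the Weyl group of the reductive quotient of $G_{\bar E}$, and coroots and Weyl chambers refer to this quotient.

The pairs consisting of a maximal torus and a Weyl chamber form a single conjugacy class, with stabilizer $C$. So the objects of $\fG$ equipped with such a pair for their automorphism group form a gerbe $\mathfrak C$ with group $C$. As $T$ is the unique maximal torus of $C$ and is central, it descends to a torus $T_0$ over $E$. The action of $\Gamma$ on $X_\ast(T_0)=X_\ast(T)$ preserves the chosen chamber.

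\begin{lemma}
\label{lem:newton}
Every $\nu_b$ is conjugate to an element of $X_\ast(T_0)^\Gamma_\Q$. There is $\nu_0\in X_\ast(T_0)_\Q^\Gamma$ such that every element of $\nu_0+X_\ast(T_0)^\Gamma$ is of the form $\nu_b$.
\end{lemma}
\begin{proof}
The conjugacy class of $\nu_b$ is $\Gamma$-invariant, because $b$ is defined over $E$. The closed chamber is a $\Gamma$-stable set of representatives for the conjugacy classes. This gives the first claim.

The group $C/T$ is smooth, connected and unipotent. For a commutative smooth connected unipotent $E$-group $A$ we have $H^2(\Gamma,A(E^s))=0$. Indeed, in characteristic $0$ it is a vector group. In characteristic $p$ the module $A(E^s)$ is killed by a power of $p$, and $\mathrm{cd}_p(\Gamma)\leq1$. Using the derived series we conclude that $\mathfrak C/T$ has an $E$-object.

The fiber $\mathfrak S$ of $\mathfrak C$ over this object is a gerbe banded by $T_0$. It has an $X$-point by (X5). By Corollary \ref{cor:reductive} there is some $b_0\in\cB(\mathfrak S)$, and we let $\nu_0$ be its Newton cocharacter. For $\lambda\in X_\ast(T_0)^\Gamma$, push out the isocrystal of rank one and slope one along $\lambda$. Twisting $b_0$ by the resulting $T_0$-torsor replaces $\nu_0$ by $\nu_0+\lambda$.
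\end{proof}

\begin{theorem}
\label{thm:criterion}
For a gerbe $\fG$ with smooth group the following are equivalent.
\begin{itemize}
\item[i)] $\iota_\fG$ is bijective.
\item[ii)] For every $b\in B(\fG)$ the cocharacter $\nu_b$ centralizes $U$.
\end{itemize}
If $\fG=[\ast/G]$ for a smooth connected affine $E$-group $G$, they are also equivalent to the following.
\begin{itemize}
\item[iii)] $U$ is centralized by all split tori of $G$ and by all tori of the derived group of $G$.
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:fibers} we may assume that the group is connected and affine. A torus centralizes the smooth connected group $U$ if and only if it acts trivially on $\Lie(U)$. Let $\Psi$ be the set of weights of $T$ on $\Lie(U)$. We show that i) and ii) are both equivalent to
\begin{equation}
\label{eq:weights}
\langle\chi,\lambda\rangle=0\quad\text{for all }\chi\in\Psi\text{ and }\lambda\in X_\ast(T_0)^\Gamma.
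\end{equation}
Assume i). By Theorem \ref{thm:classification} iii) and Lemma \ref{lem:newton} we have $\langle\chi,\nu_0+m\lambda\rangle\geq0$ for all $m\in\Z$, which forces \eqref{eq:weights}. Next, \eqref{eq:weights} implies ii) by Lemma \ref{lem:newton}. Finally, ii) implies i) by Theorem \ref{thm:classification}.

Now let $\fG=[\ast/G]$, and take for $T$ any maximal torus defined over $E$. The sum $\delta$ of the positive coroots lies in $X_\ast(T_0)^\Gamma$. The set $\Psi$ is $W$-stable, and $\delta-s_\alpha\delta=2\alpha^\vee$ for each simple root $\alpha$. So \eqref{eq:weights} implies that each $\chi\in\Psi$ vanishes on all coroots, i.e., that it is $W$-invariant.

The Galois actions on $X^\ast(T)$ and $X^\ast(T_0)$ differ by elements of $W$, so they agree on $W$-invariant characters. For either action, a character vanishes on the invariant cocharacters if and only if its Galois orbit has sum zero. Hence \eqref{eq:weights} holds if and only if each $\chi\in\Psi$ vanishes on the coroots and on $X_\ast(T)^\Gamma$. The coroots generate the largest subtorus of $T$ contained in the derived group, and $X_\ast(T)^\Gamma$ generates the largest split subtorus of $T$. Every torus of $G$ lies in some maximal $E$-torus $T$, and so \eqref{eq:weights} is equivalent to iii).
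\end{proof}

For a general smooth $E$-group $G$ the proof also gives a criterion in terms of weights. Condition \eqref{eq:weights} has to hold for each of the gerbes $[\ast/G]_\xi$ with $\xi\in H^1(E,G/G^{\lin})$.

We turn to non-constant groups. Let $\sG$ be a smooth group in isocrystals, defined over $\cK_n$, and put
$$
B(\sG):=\varinjlim_mH^1(\cK_{mn},\sG).
$$
For reductive $\sG$ this is, by Steinberg's theorem, the set of Frobenius conjugacy classes used in \cite{An}. For $b\in B(\sG)$ let $\sU_b$ be the twist by $b$ of the split unipotent radical of $\sG$.

\begin{theorem}
\label{thm:nonconstant}
The map $B(\sG)\to H^1(X,\sG)$ is injective. It is bijective if and only if for all $b\in B(\sG)$ the isocrystal $\Lie(\sU_b)$ has no negative slope.
\end{theorem}
\begin{proof}
Let $\fG\to\cK_n$ be the classifying stack of $\sG$. It is a gerbe whose group is an extension of $\Gm$ by the fiber of $\sG$. So its group is smooth and affine, and the two meanings of $\sU_b$ agree. A $\sG$-torsor on $X$ is an object $P\in\fG(X)$ together with an isomorphism between its image in $\cK_n(X)$ and $\kappa_n$. Torsors on $\cK_{mn}$ have the analogous description. The functoriality of $\gr$ therefore gives injectivity.

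The functor $\cB(\cK_n)\to\cK_n(X)$ is injective on isomorphism classes, and on both sides all automorphism groups are $E^\times$. So it is fully faithful. Hence a $\sG$-torsor comes from $B(\sG)$ if and only if the underlying $P$ lies in the image of $\iota_\fG$.

The map $\fG\to\cK_n$ factors through $\bar\fG$. So the classes in $H(\fG)$ lying over $\kappa_n$ form the union of the fibers $\rho^{-1}(b)$ with $b$ coming from $B(\sG)$. Now apply Theorem \ref{thm:classification} iii).
\end{proof}

The classification of group schemes in \cite[Theorem 1.2]{An} has the following counterpart.

\begin{corollary}
Let $G$ be a perfect pseudo-reductive group over $E$. Every group scheme on $X$ which is \'etale locally isomorphic to $G\times_EX$ comes from a group in isocrystals.
\end{corollary}
\begin{proof}
By \cite[\S6.2]{CP} the automorphism functor of $G$ is an affine algebraic group $A$, and $(A^{\sm})^\circ$ is pseudo-reductive. The given group scheme is the twist of $G$ by an \'etale $A$-torsor, hence by an $A^{\sm}$-torsor. By Theorem \ref{thm:quasireductive} this torsor descends to some $\cK_n$.
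\end{proof}

\section{Flat torsors under non-smooth groups}
\label{sec:flat}

In this section $G$ is an affine algebraic group over $E$ which need not be smooth. Recall that our torsors, on $X$ as well as on $\cK_n$, are fppf torsors.

\begin{theorem}
\label{thm:flat}
The map $\iota_{G_{E'}}$ is bijective for all finite extensions $E'/E$ if and only if $G_{\bar E}$ has a normal reductive subgroup $N$ containing all its tori.
\end{theorem}
\begin{proof}
Assume that $N$ exists. It suffices to treat $E'=E$. Let $P$ be a $G$-torsor on $X$. The group $N$ is defined over a finite extension $E_1$, and $G_{E_1}/N$ is torus-free. By Corollaries \ref{cor:reductive} and \ref{cor:fibers} the torsor $P$ becomes admissible over $E_1$. Hence it is admissible. Let $b=\gr(P)$. The cocharacter $\nu_b$ lies in $N$ and so acts trivially on $G_{\bar E}/N$. Thus the geometric fiber of $\sG_b^+$ is $N^+$, which is smooth. By Proposition \ref{prop:splitting} we get $P\cong P_b$.

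For the converse we may enlarge $E$ freely. So let $T\subseteq G$ be a split torus which is maximal in $G_{\bar E}$. Fix an embedding $G\subseteq\GL_r$ and a cocharacter $\lambda$ of $T$ with the same centralizer in $\GL_r$ as $T$. Let $\Gm$ act by conjugation through $\lambda$, so that $G^0=Z_G(T)$. We may assume that $(G^\pm)_{\red}$ are smooth subgroups.

We claim that $G^+$ is smooth. Suppose that it is not, and put $V=\GL_r^+$. Then
$$
Y':=V/(G^+)_{\red}\to Y:=V/G^+
$$
is a finite morphism between smooth varieties of the same dimension $d>0$, and its differential is nowhere injective. In local charts it maps a ball in $Y'(E)$ of small radius $\varepsilon$ into a set of volume $O(\varepsilon^{d+1})$. So the image of $Y'(E)$ has measure zero in the non-empty manifold $Y(E)$. Choose $y\in Y(E)$ outside this image. By (X1) the field $E$ is algebraically closed in the function field $K$ of $X$. Hence $y$ does not lift to $Y'(K)$, and so not to $V(K)$.

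The $\Gm$-actions on $V$ and $G^+$ extend to actions of the monoid $\mathbb A^1$ by endomorphisms. This gives an equivariant orbit map $\mathbb A^1\to Y$ with $1\mapsto y$. Twist it by $\cO(1)$ and compose with a non-zero section of $\cO(1)$. We get a section of the twist of $Y$. Its preimage in the twist of $V$ is a torsor under the twist of $G^+$, and this torsor has no $K$-point. But the twist of $G^+$ is $\sG_b^+$, where $b$ is the pushout along $\lambda$ of the isocrystal of rank one and slope one. By Proposition \ref{prop:splitting} this contradicts the surjectivity of $\iota_G$. The claim follows. Replacing $\lambda$ by $-\lambda$ shows that $G^-$ is smooth, too.

Let $N$ be the smooth connected subgroup generated by $T$, $G^+$ and $G^-$. The group scheme $Z_G(T)$ normalizes these three subgroups, and $G^+\cdot Z_G(T)\cdot G^-$ is open in $G$. Hence $G^\circ$ normalizes $N$. By the conjugacy of maximal tori, $N_{\bar E}$ contains the subgroup $N'$ generated by all tori of $G_{\bar E}$. As $T$ acts trivially on $N_{\bar E}/N'$, the groups $G^\pm_{\bar E}$ lie in $N'$. So $N_{\bar E}=N'$. This group is also normalized by $G(\bar E)$, and hence $N$ is normal in $G$.

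It remains to show that $N$ is reductive. We may assume that its geometric unipotent radical $U$ is defined and split over $E$. The group $G/N$ is torus-free, so $\iota_N$ is surjective by Corollary \ref{cor:fibers}. By Theorem \ref{thm:criterion} the split torus $T$ centralizes $U$. As the conjugates of $T$ generate $N_{\bar E}$, the subgroup $U$ is central.

If $U\neq1$, then $N$ has a quotient which is a central extension of the reductive group $N/U$ by $\Ga$. This extension splits, because the higher Hochschild cohomology of a reductive group with trivial coefficients vanishes (cf.\ \cite[II.4.11]{Ja}). So $N$ surjects onto $\Ga$. This is impossible for a group which is geometrically generated by tori.
\end{proof}

We finish by showing that, over a fixed field, Theorem \ref{thm:criterion} does not extend to flat torsors under non-smooth groups.

\begin{example}
\label{ex:flat}
Let $\mathrm{char}(E)=p$, and let $D$ be a central division algebra of degree $p$ over $E$. It is split by the Frobenius $E\to E$. So the relative Frobenius is a faithfully flat homomorphism $\GL_1(D)\to\GL_p$. Put $a_i=2i-p-1$ for $1\leq i\leq p$ and
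$$
\lambda(z)=\mathrm{diag}(z^{pa_1},\ldots,z^{pa_p}).
$$
Let $V\subseteq\GL_p$ be the group of upper unitriangular matrices, let $S=V\rtimes_\lambda\Gm$ with its natural map to $\GL_p$, and set
$$
G:=\GL_1(D)\times_{\GL_p}S.
$$
The projection $\chi\colon G\to\Gm$ has torus-free kernel.

We claim that $\nu_b$ is trivial for all $b\in B(G)$. Let $m\in\Z$ be the slope of $\chi_\ast b$. The image of $\nu_b$ in $\GL_p$ has the weights $mpa_i$, so its image in $\GL_1(D)_{\bar E}$ has the weights $ma_i$. Consider the isocrystal attached to $b$ and to the left regular representation $D$. It carries a right action of $D$, and its slopes are the $ma_i$, each with multiplicity $p$. If $m\neq0$, then each isoclinic part has rank $p$ and integral slope. Its endomorphism algebra is then $M_p(E)$, which cannot contain $D^{\mathrm{op}}$. So $m=0$, and $\nu_b$ is trivial.

On the other hand, there is an exact sequence
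$$
0\to\cO(-p)\to\cO^2\to\cO(p)\to0
$$
on $X$. Taking $\mathrm{Sym}^{p-1}$ gives a full flag in $\cO^p$ with graded pieces $\cO(pa_i)$. This is an $S$-torsor whose $\Gm$-torsor is $\cO(1)$ and whose $\GL_p$-torsor is trivial. Together with the trivial $\GL_1(D)$-torsor it defines a $G$-torsor $P$ with $\deg(\chi_\ast P)=1$. Hence $P$ does not lie in the image of $\iota_G$.
\end{example}

\begin{thebibliography}{AOV}

\bibitem[AOV]{AOV} D.\ Abramovich, M.\ Olsson, A.\ Vistoli, \emph{Tame stacks in positive characteristic}, Ann.\ Inst.\ Fourier 58 (2008).

\bibitem[AHH]{AHH} J.\ Alper, D.\ Halpern-Leistner, J.\ Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent.\ Math.\ 234 (2023).

\bibitem[An]{An} J.\ Ansch\"utz, \emph{Reductive group schemes over the Fargues-Fontaine curve}, Math.\ Ann.\ 374 (2019). Numbering as in arXiv:1703.00700.

\bibitem[BS]{BS} A.\ Bertapelle, T.\ Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

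\bibitem[B\v{C}S]{BCS} A.\ Bouthier, K.\ \v{C}esnavi\v{c}ius, F.\ Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem[Br]{Br} M.\ Brion, \emph{Some structure theorems for algebraic groups}, Proc.\ Sympos.\ Pure Math.\ 94 (2017).

\bibitem[CGP]{CGP} B.\ Conrad, O.\ Gabber, G.\ Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[CP]{CP} B.\ Conrad, G.\ Prasad, \emph{Classification of pseudo-reductive groups}, Ann.\ of Math.\ Stud.\ 191, 2016.

\bibitem[Fa]{Fa} L.\ Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos.\ Math.\ 156 (2020).

\bibitem[FF]{FF} L.\ Fargues, J.-M.\ Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[FS]{FS} L.\ Fargues, P.\ Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

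\bibitem[HI]{HI} L.\ Hamann, N.\ Imai, \emph{Dualizing complexes on the moduli of parabolic bundles}, J.\ Reine Angew.\ Math.\ (2025).

\bibitem[HP]{HP} U.\ Hartl, R.\ Pink, \emph{Vector bundles with a Frobenius structure on the punctured unit disc}, Compos.\ Math.\ 140 (2004).

\bibitem[HK]{HK} S.\ Howe, C.\ Klevdal, \emph{Admissible pairs and $p$-adic Hodge structures II: The bi-analytic Ax-Lindemann theorem}, arXiv:2308.11064.

\bibitem[Ja]{Ja} J.\ C.\ Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer.\ Math.\ Soc., 2003.

\bibitem[Ka]{Ka} K.\ Kato, \emph{Duality theories for the $p$-primary \'etale cohomology I}, in: Algebraic and topological theories, Kinokuniya, 1986.

\bibitem[Ko]{Ko} R.\ Kottwitz, \emph{Isocrystals with additional structure II}, Compos.\ Math.\ 109 (1997).

\bibitem[Mi]{Mi} J.\ S.\ Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem[Ri]{Ri} R.\ W.\ Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull.\ London Math.\ Soc.\ 9 (1977).

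\bibitem[To]{To} B.\ Totaro, \emph{Pseudo-abelian varieties}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 46 (2013).

\bibitem[Wu]{Wu} J.\ Wu, \emph{On some non-basic moduli spaces of $p$-adic shtukas}, arXiv:2612.31087.

\bibitem[Zi]{Zi} P.\ Ziegler, \emph{Graded and filtered fiber functors on Tannakian categories}, J.\ Inst.\ Math.\ Jussieu 14 (2015).

\end{thebibliography}

\end{document}
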